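\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\newcommand\A{{\mathbb A}}
\newcommand\B{{\mathbb B}}
\newcommand\C{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\newcommand\N{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cY{{\mathcal Y}}
\newcommand\fa{{\mathfrak a}}
\newcommand\trop{{\mathrm{trop}}}

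\title[Flat semiring schemes and the moduli of curves]{Flat semiring schemes, their tropical fibres,\\ and the moduli of curves over $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flat scheme over the semiring $\N$ is a family that has both a classical fibre and a tropical fibre. We construct such a family, functorially and of finite presentation, from a quasi-projective scheme with boundary and a suitable compact chamber of real points. Its tropical points form the cone complex of the boundary.

As an application, the moduli stack of curves descends to a flat and finitely presented stack over $\N$ whose tropical points are the tropical curves. In genus $0$, the operad of stable curves descends, and its positive real points are the associahedra.

In the other direction, we show that every finitely generated, cancellative and zerosumfree semiring is birational to one of these families. This yields generic flatness, generic finite presentation and a flattening theorem over $\N$.
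\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}
To\"en and Vaqui\'e \cite{TV} define schemes over $\N$, together with a base extension to schemes over $\Z$. Lorscheid \cite{L1} compares these subcanonical semiring schemes with geometric ones and with blue schemes. Their description by prime ideals is by now well understood (\cite{Marty}, \cite{L2}).

Much less is known about what lies below a given scheme $Y$ over $\Z$. Since rings are semirings, $Y$ is a model of itself over $\N$. This model has no points over $\R_+$, over the Boolean semifield $\B$ or over the tropical semifield $\T$. As for integral models, one wants a model that is \emph{flat} and \emph{finitely presented}.

Both conditions are delicate. The obvious model of $\GL_2$ is not flat \cite{BJ}, and Hilbert's basis theorem fails over every semiring that is not a ring \cite{Sen}. Borger proposes the search for models over $\N$ in \cite{Borger}. Borger and Jun \cite{BJ} ask which moduli spaces have preferred positive models, with a view to their Boolean fibres, and they regard this as the most important direction in the subject.

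A related aim is to recognize tropical moduli spaces as fibres of classical ones. Tropicalization has been given a scheme structure in \cite{GG} and \cite{L3}, and Macpherson \cite{Mac} builds skeleta from semirings of ideals. Abramovich, Caporaso and Payne \cite{ACP} identify the moduli space of tropical curves with a Berkovich skeleton. These constructions do not provide a flat family over $\N$ that joins the two spaces. In this text, we construct such families.

\subsection*{Setup}
Semirings are commutative with $0$ and $1$. Semiring schemes and $\Spec$ are meant in the subcanonical sense of \cite{L1}. A module is \emph{flat} if tensoring with it preserves finite limits.

Throughout, $\Lambda$ is a subring of $\Q$ or a subfield of $\R$, and $\Lambda_+=\Lambda\cap\R_{\geq0}$. The main case is $\Z_+=\N$. A \emph{model} of a $\Lambda$-scheme $Y$ is a $\Lambda_+$-scheme $X$ with $X\otimes_\N\Z=Y$. It is \emph{flat and finitely presented} if it is covered by finitely many spectra of flat and finitely presented $\Lambda_+$-algebras, with quasi-compact intersections.

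We write $\T=(\R\cup\{\infty\},\min,+)$. Let $\K$ be the ordered field of real Puiseux series and $\K^\circ$ its valuation ring. Positive leading terms cannot cancel, so $\val:\K_+\to\T$ is a morphism of semirings.

Let $Y$ be a quasi-projective $\Lambda$-scheme with effective Cartier divisors $D_1,\dots,D_r$. Put $D_\sigma=\bigcap_{i\in\sigma}D_i$, so that $D_\emptyset=Y$. We assume that the divisors are in \emph{regular position}: every $D_\sigma$ is flat over $\Lambda$, and $D_i$ restricts to an effective Cartier divisor on $D_\sigma$ for $i\notin\sigma$. Multiples of the components of a relative simple normal crossings divisor are an example. A \emph{chamber} is a nonempty compact subset $K\subset Y(\R)$ such that
\begin{itemize}
\item near each of its points, $K$ equals $\{t_1\geq0,\dots,t_r\geq0\}$ for suitable local equations $t_i$ of the $D_i$;
\item $K\setminus\bigcup D_i$ is dense in $K$;
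\item every nonempty $D_\sigma$ meets $K$.
\end{itemize}
Let $\Delta$ be the simplicial complex of all $\sigma\subset\{1,\dots,r\}$ with $D_\sigma\neq\emptyset$. We define
\[
 E_\Delta \ = \ \B[T_1,\dots,T_r]\,\Big/\,\Big\langle\, T_i+1=1,\ \ \sum_{i\in\tau}T_i=1\text{ for }\tau\notin\Delta\,\Big\rangle .
\]
The morphisms $E_\Delta\to\B$ correspond to the faces $\sigma=\{i\mid T_i\mapsto0\}$ of $\Delta$. The morphisms $E_\Delta\to\T$ form the extended cone complex
\[
 \overline\Sigma_\Delta \ = \ \big\{\,w\in[0,\infty]^r \ \big|\ \{i\mid w_i>0\}\in\Delta\,\big\}.
\]

\begin{thmA}
Every chamber $K$ for $(Y,D_1,\dots,D_r)$ determines a flat and finitely presented model $Y_+$ of $Y$ over $\Lambda_+$ with the following properties.
\begin{enumerate}
\item $Y_+(\R_+)=K$.
\item $Y_+\otimes_\N\B=\Spec E_\Delta$. In particular, $Y_+(\B)=\Delta$ and $Y_+(\T)=\overline\Sigma_\Delta$.
\item $Y_+(\K_+)$ consists of the points $x\in Y(\K^\circ)$ that specialize into $K$ and satisfy $t_i(x)\geq0$ for all $i$. The map $Y_+(\K_+)\to Y_+(\T)$ is the tropicalization $x\mapsto(\val t_i(x))_i$.
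\item The construction commutes with products and is functorial for positive morphisms (Definition \ref{df:positive}).
\end{enumerate}
\end{thmA}

The construction extends to stacks; section \ref{sec:stacks} contains the definition of an algebraic stack over $\N$. We denote by $M_{g,n}^\trop$ the moduli space of stable tropical curves.

\begin{thmB}
Let $2g-2+n>0$.
\begin{enumerate}
\item There is a flat and finitely presented algebraic stack $\cM_{g,n,+}$ over $\N$ with
\[
 \cM_{g,n,+}\otimes_\N\Z \ = \ \cM_{g,n}\qquad\text{and}\qquad \cM_{g,n,+}(\T) \ = \ M_{g,n}^\trop .
\]
Every stable curve over $\K^\circ$ with smooth generic fibre gives rise to a $\K_+$-point, and $\val$ sends this point to the dual tropical curve.
\item The projective schemes $\overline M_{0,n}$ have flat and finitely presented models over $\N$ whose $\R_+$-points are the associahedra, whose $\B$-points are the planar stable trees and whose $\T$-points are the extended planar metric trees. The dihedral actions, the forgetful maps and the planar gluing maps descend to $\N$.
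\end{enumerate}
\end{thmB}

Up to birational equivalence, the semirings behind these models are not special at all. We call a nonzero semiring $B$ a \emph{positive domain} if $a+b=0$ implies $a=b=0$, if addition is cancellative, and if multiplication by nonzero elements is cancellative. The following is a counterpart over $\N$ of Grothendieck's generic flatness and of the flattening theorem of Raynaud and Gruson \cite{RG}.

\begin{thmC}
Let $B$ be a positive domain that is finitely generated over $\Lambda_+$.
\begin{enumerate}
\item There is a nonzero $f\in B$ such that $B[f^{-1}]$ is flat and finitely presented over $\Lambda_+$.
\item The blow-up of $\Spec B$ in some nonzero finitely generated ideal has a flat and finitely presented open subscheme that contains all of its points with values in zerosumfree semifields.
\end{enumerate}
\end{thmC}

\subsection*{Outline of the proof}
On an affine neighbourhood of $K$, we take the semiring $A$ of all sums of monomials in the $t_i$ whose coefficients are strictly positive on $K$. Membership in $A$ can be tested point by point on leading coefficients (Lemma \ref{lem:types}).

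This has two consequences. First, $A$ can be recognized from its fibres over $\Z$, $\R_+$ and $\B$ (Proposition \ref{prop:recognition}). This yields finite presentation and the compatibility with products. Secondly, flatness reduces to a problem about $2\times2$ matrices of real numbers (Theorem \ref{thm:flat}). Gluing the spectra of these semirings proves Theorem A (section \ref{sec:model}).

For Theorem B, we show that smooth covers become faithfully flat covers over $\N$, and we construct atlases with compact sets of real points (sections \ref{sec:stacks} and \ref{sec:curves}). For Theorem C, we use Tevelev's tropical compactifications \cite{Tevelev} to bring the boundary of $\Spec B$ into regular position (section \ref{sec:generic}).

\subsection*{Remarks and examples}
The affine construction builds on the theory of ordered rings. We rely on Krivine's representation theorem \cite{Krivine}. Without boundary, the flatness of $A$ is the known fact that strict positivity on a dense group of functions defines a dimension group \cite{EHS}; see \cite{Sen} for subrings of $\R$. Semirings attached to polytopes, and pointwise criteria for positivity in their ideals, go back to Handelman (\cite{H1}, \cite{H2}); see also \cite{BSS}.

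Proposition \ref{prop:unique} gives a sense in which our models are the preferred ones. Example \ref{ex:square} shows that the blow-up in Theorem C is needed. The limitations of the construction are collected in section \ref{sec:conclusion}.

\section{Positivity on compact sets}
\label{sec:positivity}

We use two known results on flatness.
\begin{itemize}
\item[(F1)] A module $M$ over a semiring $B$ is flat if and only if it is a filtered colimit of free modules. Equivalently, for every relation $\sum r_ix_i=\sum s_ix_i$ in $M$, there are $a_{ij}\in B$ and $y_j\in M$ with $x_i=\sum_ja_{ij}y_j$ for all $i$ and $\sum_ir_ia_{ij}=\sum_is_ia_{ij}$ for all $j$. See \cite{Katsov} and \cite[section 3]{BJ}.
\item[(F2)] Let $M$ be a zerosumfree submonoid of an abelian group $G=M-M$ such that $nx\in M$ with $n\geq1$ implies $x\in M$. Assume that $M$ has \emph{refinements}: whenever $a_1+a_2=b_1+b_2$ in $M$, there is a matrix over $M$ with row sums $a_i$ and column sums $b_j$. Then $M$ is a filtered colimit of free $\N$-modules. See \cite{Grillet} and \cite{EHS}.
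\end{itemize}
By induction, a monoid with refinements has them for sums of any length.

In a semiring $B$, we write $a\preceq b$ if $a+c=nb$ for some $c\in B$ and $n\geq1$. We write $a\approx b$ if $a\preceq b\preceq a$. Both relations are transitive and compatible with sums and products. The quotient $B/{\approx}$ is idempotent, and every morphism to an idempotent semiring factors through it. Hence $B/{\approx}=B\otimes_\N\B$. All nonzero elements of $\Lambda_+[1/m]$ are $\approx1$.

In the following, $m$ always denotes an integer $\geq2$.

\begin{lemma}\label{lem:krivine}
Let $C$ be a subsemiring of a ring $R=C-C$ such that $1/m\in C$ and $c\preceq1$ for all $c\in C$. Let $X$ be the (possibly empty) set of ring morphisms $R\to\R$ that are nonnegative on $C$. If $f\in R$ is strictly positive on $X$, then $f\in C$ and $f\approx1$ in $C$.
\end{lemma}

\begin{proof}
The hypotheses give $R=\Z+C$. In this situation, $X$ is compact, and Krivine's theorem says that every element that is strictly positive on $X$ has a positive integer multiple in $C$; see \cite{Krivine} and \cite[section 6]{BSS}. We apply this to $lf-1$ for large $l$ and obtain $nf=1+c$ with $n\geq1$ and $c\in C$. Choose $N\in\N$ with $N+f\in C$, and write $m^e=qn+\rho$ with $0\leq\rho<n$. Then
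\[
 m^ef \ = \ (q-\rho N)+qc+\rho(N+f)
\]
lies in $C$ for large $e$. So $f\in C$, and $nf=1+c$ shows that $1\preceq f$.
\end{proof}

Let $R$ be a finitely generated $\Lambda[1/m]$-algebra and $K$ a nonempty compact set of real points of the $\Lambda$-scheme $\Spec R$. We put
\[
 S \ = \ \{\,f\in R\mid f>0\text{ on }K\,\}\qquad\text{and}\qquad S_0 \ = \ S\cup\{0\}.
\]
Then $R=S-S$, and every element of $S$ is $\approx1$ in the semiring $S_0$. Since $\Z[1/m]$ is dense in $\R$, the Stone--Weierstrass theorem shows that elements of $R$ approximate every continuous function on a compact set of real points. In particular, for every real point $p\notin K$, some element of $S$ is negative at $p$. Thus the $\R_+$-points of $S_0$ are precisely the points of $K$.

For an $R$-module $M$ and $p\in K$, we write $M(p)=M\otimes_{R,p}\R$.

\begin{lemma}\label{lem:patch}\
\begin{enumerate}
\item Let $N\subset R^k$ be a submodule and $v\in R^k$. Let $N_p$ be the image of $N(p)$ in $\R^k$. If $v(p)+N_p$ meets $\R_{>0}^k$ for all $p\in K$, then $v+N$ meets $S^k$.
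\item Let $x_1,\dots,x_k$ generate an $R$-module $M$, and let $x\in M$. The set of $p\in K$ with $x(p)\in\sum\R_{>0}\,x_i(p)$ is open in $K$. If it is all of $K$, then $x\in\sum Sx_i$.
\item If $f_1,\dots,f_k\in R$ are nonnegative on $K$ and generate the unit ideal, then $1\in\sum Sf_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_l$ generate $N$. The condition $v(p)+\sum\lambda_jn_j(p)\in\R_{>0}^k$ is open in $(p,\lambda)$ and convex in $\lambda$. A partition of unity yields continuous functions $\lambda_j$ that satisfy it on all of $K$. Approximating them by elements of $R$ proves (1).

For (2), let $N$ be the kernel of $R^k\to M$ and $v$ a preimage of $x$. Then $v(p)+N_p$ is the fibre of $\R^k\to M(p)$ over $x(p)$, so the previous argument applies. Part (3) is the case $M=R$ and $x=1$.
\end{proof}

\section{The semiring of a corner datum}
\label{sec:corner}

In this section, we define the affine pieces of our models and compute their fibres.

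\begin{df}
Let $R$ and $K$ be as in section \ref{sec:positivity}, and let $t_1,\dots,t_r\in R$ be nonnegative on $K$. Let $\Delta$ be the set of all $\sigma$ for which the $t_i$ with $i\in\sigma$ have a common zero in $K$. We call $(R,K,t)$ a \emph{corner datum} if
\begin{enumerate}
\item[(a)] for every $\sigma\subset\{1,\dots,r\}$, the ring $R/(t_j\mid j\in\sigma)$ is torsion-free, and multiplication by $t_i$ is injective on it for $i\notin\sigma$;
\item[(b)] for every $\tau\notin\Delta$, the $t_i$ with $i\in\tau$ generate the unit ideal;
\item[(c)] $K$ is open in the set of real points with $t_1,\dots,t_r\geq0$.
\end{enumerate}
Its semiring $A=A(R,K,t)$ is the subsemiring of $R$ generated by $S$ and the $t_i$.
\end{df}

We fix a corner datum until the end of section \ref{sec:flat}. Since $S_0\subset A$ and $A$ is nonnegative on $K$, we have $A\otimes_\N\Z=R$, and the $\R_+$-points of $A$ are the points of $K$. For large $n$, the elements $n-t_i$ and $n\sum_{i\in\tau}t_i-1$ with $\tau\notin\Delta$ lie in $S$. Therefore $A$ satisfies
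\begin{equation}\label{eq:relations}
 t_i\preceq1\quad\text{for all }i,\qquad\qquad 1\preceq\sum_{i\in\tau}t_i\quad\text{for all }\tau\notin\Delta .
\end{equation}

An \emph{up-set} is a subset $I\subset\N^r$ with $I+\N^r\subset I$. It is generated by its finite set $\min I$ of minimal elements. It defines monomial ideals $P_I\subset P=\Z[T_1,\dots,T_r]$ and $t^IR\subset R$. We view $R$ as a $P$-algebra via $T_i\mapsto t_i$.

\begin{lemma}\label{lem:tor}
The map $P_I\otimes_PR\to t^IR$ is bijective, and $R/t^IR$ is torsion-free.
\end{lemma}

\begin{proof}
If $I\neq\N^r$, choose $\gamma\notin I$ for which the monomial ideal $(P_I:T^\gamma)$ is maximal. This ideal is generated by variables. By noetherian induction, $P/P_I$ has a finite filtration whose quotients have the form $P/(T_j\mid j\in\sigma)$. By (a) and the Koszul complex, these modules have no higher Tor with $R$, and their tensor products with $R$ are torsion-free. Both properties pass to $P/P_I$.
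\end{proof}

Let $I_\sigma$ be the image of $I$ in $\N^\sigma$. We write $I\sim J$ if $I_\sigma=J_\sigma$ for all $\sigma\in\Delta$. Note that $I\mapsto I_\sigma$ preserves finite unions and intersections of up-sets. Put $[I]=\sum_{\alpha\in\min I}T^\alpha\in E_\Delta$.

\begin{lemma}\label{lem:equivalent}
If $I\sim J$, then $[I]=[J]$ and $t^IR=t^JR$.
\end{lemma}

\begin{proof}
We order $E_\Delta$ by $a\leq b$ if $a+b=b$. For $\sigma\in\Delta$, let $u_\sigma=\prod_{i\notin\sigma}T_i$. Expand the product $1=\prod_{\tau\notin\Delta}\sum_{i\in\tau}T_i$. The support of each monomial meets every $\tau\notin\Delta$, so its complement lies in $\Delta$. Hence $1\leq\sum_{\sigma\in\Delta}u_\sigma$. Taking powers gives $1\leq\sum_\sigma u_\sigma^N$ for every $N$.

Let $\beta\in J$. Since $\beta|_\sigma\in I_\sigma$, we have $u_\sigma^NT^\beta\leq[I]$ for all $\sigma\in\Delta$ and large $N$. Summing over $\sigma$ gives $T^\beta\leq[I]$. So $[J]\leq[I]$, and equality follows by symmetry. By (b), there is a morphism from $E_\Delta$ to the semiring of ideals of $R$ with $T_i\mapsto t_iR$. This gives the second claim.
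\end{proof}

For $p\in K$, let $\sigma(p)=\{i\mid t_i(p)=0\}$ and $I_p=I_{\sigma(p)}$. By Lemma \ref{lem:tor}, the fibre $(t^IR)(p)$ is the fibre of $P_I$ at the point $t(p)\in\R^r$. It therefore has a basis $e_\gamma$ indexed by $\gamma\in\min I_p$. For $\alpha\in I$ and $\gamma=\alpha|_{\sigma(p)}$, the class of $t^\alpha$ is
\[
 \Big(\prod_{i\notin\sigma(p)}t_i(p)^{\alpha_i}\Big)\,e_\gamma
\]
if $\gamma\in\min I_p$, and it is $0$ otherwise. We call the coefficients of $f\in t^IR$ in this basis its \emph{$I$-coordinates at $p$}. They obey the following rule.
\begin{itemize}
\item[($\ast$)] Let $I\subset H$ and $\gamma\in\min H_p$. The $H$-coordinate of $f\in t^IR$ at $\gamma$ equals its $I$-coordinate if $\gamma\in I_p$, and it is $0$ otherwise.
\end{itemize}
Let $A_I$ be the set of all $f\in t^IR$ whose $I$-coordinates are strictly positive at every $p\in K$. In particular, $A_\emptyset=\{0\}$.

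\begin{lemma}\label{lem:types}\
\begin{enumerate}
\item If the finite set $F$ generates $I$, then $A_I=\sum_{\alpha\in F}St^\alpha$. Hence $A=\bigcup_IA_I$.
\item If $I\sim J$, then $A_I=A_J$. Otherwise, $A_I\cap A_J=\emptyset$.
\item We have $A\otimes_\N\B=E_\Delta$, and $A$ is zerosumfree.
\end{enumerate}
\end{lemma}

\begin{proof}
At $p$, each $t^\alpha$ with $\alpha\in F$ is zero or a positive multiple of a basis vector, and every basis vector occurs. So (1) follows from Lemma \ref{lem:patch}(2).

Put $H=I\cup J$. If $I\sim J$, then $A_I=A_H=A_J$ by Lemma \ref{lem:equivalent} and ($\ast$). Conversely, let $f\in A_I\cap A_J$. Every $\gamma\in\min H_p$ lies in $I_p$ or in $J_p$, so the $H$-coordinate of $f$ at $\gamma$ is positive. By ($\ast$), $\gamma$ lies in both. Thus $I_p=J_p$ for all $p\in K$. Every face of $\Delta$ is contained in some $\sigma(p)$, so $I\sim J$.

By (1), (2) and Lemma \ref{lem:equivalent}, the rule $\sum s_\alpha t^\alpha\mapsto\sum T^\alpha$ for $s_\alpha\in S$ is a well-defined morphism $A\to E_\Delta$. By \eqref{eq:relations}, $T_i\mapsto t_i$ defines an inverse to the induced map $A/{\approx}\to E_\Delta$. Finally, the composition with the morphism $E_\Delta\to\B$, $T_i\mapsto1$, sends every nonzero element of $A$ to $1$. Hence $A$ is zerosumfree.
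\end{proof}

\section{Finite presentation}

The point of the following criterion is that it does not assume any cancellation in $B$.

\begin{prop}\label{prop:recognition}
Let $B$ be a $\Lambda_+[1/m]$-algebra with $B\otimes_\N\Z=R$, and let $\tilde t_i\in B$ map to $t_i$. Assume that
\begin{enumerate}
\item the $\R_+$-points of $B$ are precisely the points of $K$;
\item $B$ is generated by the $\tilde t_i$ and by elements $b\approx1$;
\item the $\tilde t_i$ satisfy \eqref{eq:relations} in $B$.
\end{enumerate}
Then $B\to R$ is an isomorphism onto $A$.
\end{prop}

\begin{proof}
By (1), elements $b\approx1$ map into $S$. So the image of $B$ lies in $A$. Every element of $B$ is $\preceq1$, so the image contains $S$ by Lemma \ref{lem:krivine}. It is therefore equal to $A$.

Let $a,a'\in B$ have the same image. Both are finite sums of terms $b_\alpha\tilde t^\alpha$ with $b_\alpha\approx1$. By Lemma \ref{lem:types}, their exponents generate equivalent up-sets. By (3), there is a morphism $E_\Delta\to B/{\approx}$ with $T_i\mapsto\tilde t_i$. So Lemma \ref{lem:equivalent} gives $a\approx a'$.

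Consider the ideal $M=\{c\in B\mid c\preceq a\}$ and the up-set $I=\{\alpha\mid\tilde t^\alpha\in M\}$. The $\tilde t^\alpha$ with $\alpha\in I$ generate $M$. We obtain $R$-linear maps
\[
 P_I\otimes_PR \ \longrightarrow \ M\otimes_\N\Z \ \longrightarrow \ R .
\]
The first one is surjective, and the composition is injective by Lemma \ref{lem:tor}. So the second one is injective. This means that $a+c=a'+c$ for some $c\in M$.

Since $c\preceq a$ and $c\preceq a'$, there is an $N\geq1$ with
\[
 a+Na=a'+Na\qquad\text{and}\qquad a+Na'=a'+Na'.
\]
Consider a sum of $l\geq2N$ terms, each equal to $a$ or $a'$. Any single term can be exchanged, since the others include $N$ copies of $a$ or $N$ copies of $a'$. Thus $la=la'$. Taking for $l$ a power of $m$ gives $a=a'$.
\end{proof}

\begin{thm}\label{thm:fp}
The $\Lambda_+$-algebra $A$ is finitely presented.
\end{thm}

\begin{proof}
Choose finitely many generators $x_j\in S$ of $R$ and an integer $N$ with $N-x_j\in S$ and $N-t_i\in S$. The set $L$ of real points with $0\leq x_j\leq N$ and $0\leq t_i\leq N$ is compact. By (c), $K$ is open and closed in $L$. So there is a $g\in S$ that is negative on $L\setminus K$. Choose an integer $N'$ with $N'-g\in S$.

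Let $s_1,\dots,s_l\in S$ be the elements $x_j$, $N-x_j$, $N-t_i$, $g$ and $N'-g$. Then $K=\{s\geq0,\ t\geq0\}$. Lemma \ref{lem:krivine} applies to the $\Lambda_+[1/m]$-algebra generated by the $s_j$ and the $t_i$, and shows that it equals $A$.

Let $B$ be the $\Lambda_+[1/m]$-algebra with generators $\tilde s_j$ and $\tilde t_i$ and the following finitely many relations, all of which hold in $A$. First, we take generators of the kernel of $\Lambda[1/m][\tilde s,\tilde t]\to R$ and move their negative terms to the other side. Secondly, we take equations that witness $s_j\approx1$ and \eqref{eq:relations} in $A$. Then $B$ is finitely presented over $\Lambda_+$, and $B=A$ by Proposition \ref{prop:recognition}.
\end{proof}

\begin{ex}
For $R=\Q[x]$, $K=[0,1]$ and $t=(x,1-x)$, Proposition \ref{prop:recognition} gives $A=\Q_+[u,v]/\langle u+v=1\rangle$. Its spectrum is the open subscheme of $\PP^1_{\Q_+}$ on which the sum of the two coordinates is invertible.
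\end{ex}

\section{Flatness}
\label{sec:flat}

\begin{thm}\label{thm:flat}
The $\Lambda_+$-module $A$ is flat.
\end{thm}

\begin{proof}
We first show that $A$ has refinements. Let $a_1+a_2=b_1+b_2$ with $a_i\in A_{I_i}$ and $b_j\in A_{J_j}$. By Lemma \ref{lem:types}, $I_1\cup I_2\sim J_1\cup J_2$. So we may intersect each $I_i$ with $J_1\cup J_2$ and each $J_j$ with $I_1\cup I_2$, and assume that $I_1\cup I_2=J_1\cup J_2=H$. Put
\[
 C_{ij}=I_i\cap J_j\qquad\text{and}\qquad L=I_1\cap I_2\cap J_1\cap J_2 .
\]
Then $I_i=C_{i1}\cup C_{i2}$ and $J_j=C_{1j}\cup C_{2j}$. Consider the sequence
\[
 \bigoplus_{i,j}P_{C_{ij}} \ \longrightarrow \ \bigoplus_iP_{I_i}\oplus\bigoplus_jP_{J_j} \ \longrightarrow \ P_H \ \longrightarrow \ 0,
\]
in which the first map takes row and column sums, and the second takes the difference of the totals. It is exact in every multidegree, since integer row and column sums with equal totals come from an integer matrix. We tensor with $R$ and apply Lemma \ref{lem:tor}. This gives $c_{ij}\in t^{C_{ij}}R$ with row sums $a_i$ and column sums $b_j$.

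We look for $z\in t^LR$ with $c_{ij}+(-1)^{i+j}z\in A_{C_{ij}}$ for all $i$ and $j$. We apply Lemma \ref{lem:patch}(2) to the cokernel of the map $t^LR\to\bigoplus t^{C_{ij}}R$, $z\mapsto((-1)^{i+j}z)$, with its monomial generators. It shows that it suffices to solve the problem in the fibre at each $p\in K$. Fix $p$, and replace all up-sets by their images in $\N^{\sigma(p)}$. For $\gamma\in\min C_{ij}$, let $c_{ij,\gamma}$ be the corresponding coordinate of $c_{ij}$.

Suppose that $\gamma\in\min C_{ij}$ and $\gamma\notin L$. Then $\gamma$ is missing from the other set in row $i$ or from the other set in column $j$. By symmetry, we may assume the former. Then $\gamma$ is minimal in $I_i=C_{i1}\cup C_{i2}$. By ($\ast$), $c_{ij,\gamma}$ is a coordinate of $a_i$ and thus positive. Again by ($\ast$), it is not affected by $z$.

All remaining $\gamma$ lie in $\min L$, and the coordinates $z_\gamma$ can be chosen independently. For those $(i,j)$ with $\gamma\in\min C_{ij}$, we need
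\[
 z_\gamma>-c_{ij,\gamma}\quad\text{if }i=j,\qquad\qquad z_\gamma<c_{ij,\gamma}\quad\text{if }i\neq j .
\]
A diagonal and an off-diagonal position share a row or a column. If $\gamma$ is minimal in both sets, then it is minimal in their union. The sum of the two coordinates is then a coordinate of some $a_i$ or $b_j$, and thus positive. So every lower bound is smaller than every upper bound, and $z_\gamma$ exists. This proves that $A$ has refinements.

Let $\Lambda\subset\Q$. If $f\in R$ and $nf\in A_I$ with $n\geq1$, then $f\in t^IR$ by Lemma \ref{lem:tor}, and so $f\in A_I$. By (F2), $A$ is flat over $\N$, and hence over its localization $\Lambda_+$.

Let $\Lambda$ be a field. After cancellation, a relation as in (F1) reads $\sum_{i\in U}\lambda_ix_i=\sum_{j\in V}\lambda_jx_j$, with disjoint sets $U$ and $V$ and positive scalars. If one side is empty, then all terms vanish. Otherwise, a refinement $(y_{ij})$ gives $x_i=\sum_j\lambda_i^{-1}y_{ij}$ for $i\in U$ and $x_j=\sum_i\lambda_j^{-1}y_{ij}$ for $j\in V$. Keeping the other $x_l$ as they are, this verifies (F1).
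\end{proof}

If the walls of $K$ are reduced and Zariski dense, then flatness and the fibres leave no choice for $A$.

\begin{prop}\label{prop:unique}
Assume that $t_1\cdots t_r\neq0$ on a dense subset of $K$, and that every element of $R$ that vanishes on $K\cap\{t_i=0\}$ is divisible by $t_i$. Let $B\subset R$ be a flat $\Lambda_+[1/m]$-algebra with $B-B=R$ whose set of $\R_+$-points is $K$. If $B$ contains the $t_i$, if $t_i\preceq1$ in $B$, and if the $t_i$ generate $B\otimes_\N\B$, then $B=A$.
\end{prop}

\begin{proof}
Every $b\in B$ satisfies $b\approx\sum_{\alpha\in F}t^\alpha\preceq1$ for some finite set $F$. So $A\subset B$ by Lemma \ref{lem:krivine}. Moreover, $m^eb=\sum_Ft^\alpha+b'$ for some $e$ and some $b'\preceq\sum_Ft^\alpha$. As a filtered colimit of free modules, $B$ has refinements. Hence $b'=\sum_Fb_\alpha$ with $b_\alpha\preceq t^\alpha$, and so $0\leq b_\alpha\leq Nt^\alpha$ on $K$ for some $N$. The hypotheses allow us to divide this inequality by one $t_i$ at a time. We obtain $b_\alpha=h_\alpha t^\alpha$ with $h_\alpha\geq0$ on $K$. Thus $b=\sum_Fm^{-e}(1+h_\alpha)t^\alpha\in A$.
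\end{proof}

\section{The model of a chamber}
\label{sec:model}

In this section, we prove Theorem A. Let $K$ be a chamber for $(Y,D_1,\dots,D_r)$. A \emph{chart} is an affine open $U\subset Y$ with $K\subset U(\R)$ on which some $m\geq2$ is invertible and on which every $D_i$ has an equation $t_i$ that is nonnegative on $K$.

Since $K\setminus\bigcup D_i$ is dense in $K$, two local equations that are nonnegative on $K$ differ by a unit that is positive on $K$. It follows that $(\cO(U),K,t)$ is a corner datum, and that its semiring $A(U)$ does not depend on $t$. Its complex is $\Delta$, for every chart. The intersection of two charts is a chart.

\begin{lemma}\label{lem:charts}
Let $V\subset Y$ be an open subscheme that contains $K$ and a point $y$. Then there is a chart $U\subset V$ that contains $y$. If $V$ lies in a chart $U'$, then we can take $U=U'_f$ with $f>0$ on $K$.
\end{lemma}

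\begin{proof}
The complement of $V$ in a projective closure of $Y$ is the zero set of forms $G_1,\dots,G_l$ of equal positive degree, say with $G_1(y)\neq0$. The form $G_1^2+c\sum_jG_j^2$ has no real zero in $V$ for $c>0$, and it is nonzero at $y$ for $c=1$ or for $c=2$. Its nonvanishing locus is an affine open in $V$ that contains $K$ and $y$. The same argument with functions on $U'$ proves the last claim. One of $2$ and $3$ is nonzero at $y$, and we invert it.

It remains to find the equations. Let $J$ be the ideal of $D_i$ on our affine open. The lines $J(p)$ for $p\in K$ are oriented by the local equations that are nonnegative on $K$. A partition of unity and approximation yield a $t\in J$ that is a positive generator of every $J(p)$. If $t$ does not generate $J$ at $y$, we replace it by $Nt+t'$, where $t'$ does and $N$ is large. Then $t$ is an equation of $D_i$ on an open set that contains $K$ and $y$, and we shrink as before.
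\end{proof}

Let $U\subset U'$ be charts. By the lemma, $U$ is a finite union of charts $U'_{f_j}$ with $f_j>0$ on $K$. We have
\[
 A(U)[f_j^{-1}] \ = \ A(U'_{f_j}) \ = \ A(U')[f_j^{-1}].
\]
By Lemma \ref{lem:patch}(3), the $f_j$ generate the unit ideal of the semiring $A(U)$. So they define a Zariski cover of $\Spec A(U)$; see \cite{Marty} and \cite[section 10]{L1}. Therefore $\Spec A(U)$ is the open subscheme of $\Spec A(U')$ that is the union of the principal opens of the $f_j$. This description is compatible with intersections of charts. We define $Y_+$ by gluing the $\Spec A(U)$ along the $\Spec A(U\cap U')$. The same argument shows that any family of charts that covers $Y$ yields a cover of $Y_+$.

\begin{df}\label{df:positive}
Let $Y$ and $Y'$ be equipped with divisors and chambers. A morphism $\varphi:Y\to Y'$ is \emph{positive} if $\varphi^*A(U')\subset A(U)$ for all charts with $\varphi(U)\subset U'$.
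\end{df}

The following criterion suffices for our applications. Assume that $\varphi(K)\subset K'$. Assume further that for every $j$, either $\varphi$ factors through $D'_j$, or $\varphi^*D'_j=\sum a_iD_i+H$ with $a_i\geq0$ and an effective Cartier divisor $H$ that is disjoint from $K$. Then $\varphi^*t'_j$ is zero or lies in $St^a$, so $\varphi$ is positive.

\begin{proof}[Proof of Theorem A]
Finitely many charts cover $Y$. By Theorems \ref{thm:fp} and \ref{thm:flat}, $Y_+$ is a flat and finitely presented model of $Y$. By Lemma \ref{lem:types}(3), all charts have the Boolean fibre $\Spec E_\Delta$, and all gluing maps induce the identity on it. This proves (2).

A point with values in a semifield lies in some chart. All charts have the same set $K$ of $\R_+$-points, which gives (1). Every element of $A(U)$ is $\preceq1$, so a morphism $A(U)\to\K_+$ takes values in $\K^\circ$. Its reduction is an $\R_+$-point and thus lies in $K$. Conversely, a $\K^\circ$-point that specializes into $K$ lies in every chart and is positive on $S$. It is nonnegative on $A(U)$ as soon as the $t_i$ are. Since $t_i$ maps to $T_i\in E_\Delta$, we obtain (3).

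By Lemma \ref{lem:charts}, $Y$ is covered by charts that map into charts of $Y'$. So a positive morphism induces a morphism $Y_+\to Y'_+$, compatibly with composition. Finally, $K\times K'$ is a chamber for $Y\times_\Lambda Y'$ and the pullbacks of all divisors. A non-face of the resulting complex contains a non-face of $\Delta$ or of $\Delta'$. Hence Proposition \ref{prop:recognition} applies to $A(U)\otimes_{\Lambda_+}A(U')$ and identifies it with $A(U\times U')$. This proves (4).
\end{proof}

\section{Flat covers and stacks}
\label{sec:stacks}

Let $K$ be a chamber for $(Y,D_1,\dots,D_r)$. A \emph{cover of $(Y,K)$} is a smooth, surjective and affine morphism $\varphi:Y'\to Y$, together with a compact open subset $K'$ of $\varphi^{-1}(K)\subset Y'(\R)$ that maps onto $K$. Smooth morphisms are open on real points, so $K'$ is a chamber for the $\varphi^*D_i$. Its complex is again $\Delta$.

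\begin{prop}\label{prop:covers}
For every cover, $Y'_+\to Y_+$ is affine, faithfully flat and finitely presented. For two covers, we have $(Y'\times_YY'')_+=Y'_+\times_{Y_+}Y''_+$ with respect to the chamber $K'\times_KK''$.
\end{prop}

\begin{proof}
The preimage of a chart is a chart. So we may work with corner data $(R,K,t)$, $(R',K',t)$ and $(R'',K'',t)$. Proposition \ref{prop:recognition} applies to $A'\otimes_AA''$, which proves the second claim. It also shows that $A'=A\otimes_{S_0}S'_0$. The morphism $A\to A'$ is finitely presented since both algebras are. So it remains to show that $S_0\to S'_0$ is faithfully flat.

We verify (F1). After discarding zero entries, a relation has the form $c\cdot x=0$ with $c\in R^k$ and $x\in(S')^k$. Let $N\subset R^k$ be the kernel of $c$. We need to write $x=\sum y_ja_j$ with $y_j\in S'$ and $a_j\in N\cap S^k$.

Since $R'$ is flat over $R$, we have $x\in N\otimes_RR'$. Since $K'$ maps onto $K$, Lemma \ref{lem:patch}(1) yields an $a_0\in N\cap S^k$. Let $n_1,\dots,n_l$ generate $N$. Then $a_0$ and the $n_j+qa_0$, for a large integer $q$, are generators of $N$ in $S^k$.

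Let $p'\in K'$ lie over $p$, and write $x(p')=\sum\lambda_jn_j(p)$ in $N(p)$. Let $\chi:K\to[0,1]$ be continuous with $\chi(p)=1$ and small support. Then $\chi\sum\lambda_jn_j+(1-\chi)a_0$ is a map $K\to\R^k_{>0}$. We perturb the $\lambda_j$ slightly and approximate the coefficients by elements of $R$. This shows that the image of $N\cap S^k$ is dense in a neighbourhood of $x(p')$ in $N(p)$. So $N$ has finitely many generators $a_j\in S^k$ with $x(p')\in\sum\R_{>0}\,a_j(p)$.

This condition is open in $p'$ by Lemma \ref{lem:patch}(2), and it persists if we add further generators. By compactness, one finite family works for all $p'\in K'$. Lemma \ref{lem:patch}(2), applied to $N\otimes_RR'$, now gives $x\in\sum S'a_j$. This proves flatness.

For faithfulness, we use the usual argument; cf.\ \cite[Prop.\ 1.3.4]{Zelich}. Let $u:M_1\to M_2$ be a morphism of $S_0$-modules that becomes bijective over $S'_0$, and let $x\in M_2$. The ideal $\fa=\{a\mid ax\in u(M_1)\}$ is the image of $S_0\times_{M_2}M_1\to S_0$. By flatness, it generates the unit ideal of $S'_0$, hence of $R'$, and hence of $R$. So $1\in\fa$ by Lemma \ref{lem:patch}(3), and $u$ is surjective. The same argument for $M_1\to M_1\times_{M_2}M_1$ shows that $u$ is injective.
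\end{proof}

By an \emph{algebraic stack over $\N$}, we mean the fppf quotient stack of a groupoid in $\N$-schemes whose source and target maps are affine, faithfully flat and finitely presented. We call it \emph{flat and finitely presented} if the scheme of objects can be chosen so. Over a ring, these conditions on morphisms have their usual meaning.

For the rest of this section, let $\cY$ be a nonempty, smooth and proper Deligne--Mumford stack over $\Z$ such that $\cY_\Q=[W/\GL_N]$ for a quasi-projective $\Q$-scheme $W$.

\begin{lemma}\label{lem:atlas}
There are a smooth surjection $Z\to\cY$ from an affine scheme and a compact open subset $K\subset Z(\R)$ such that every real point of $\cY$ lifts to $K$.
\end{lemma}

\begin{proof}
The group $\GL_N(\C)$ acts properly on the manifold $W(\C)$, with compact quotient. By properness, equivariant vector bundles carry invariant metrics \cite{Palais}. So there is a smooth map $\Gamma$ from $W(\C)$ to positive definite Hermitian matrices with $\Gamma(gw)=g\Gamma(w)g^*$. After averaging with $\overline{\Gamma(\bar w)}$, it is real on $W(\R)$. Put
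\[
 \rho \ = \ \tr\Gamma+\tr\Gamma^{-1}-2N \ \geq \ 0 .
\]
Choose a compact set that meets all complex orbits. For $w$ in this set, $\rho(gw)+2N$ is bounded below by a fixed positive multiple of $\|g\|^2+\|g^{-1}\|^2$. Hence $\rho$ is proper.

We restrict $\rho$ to $W(\R)$. For a real point $w$, the map $g\mapsto\Gamma(gw)$ is a submersion from $\GL_N(\R)$ onto the real positive definite matrices. So $\rho$ attains the value $0$ on every real orbit and has no other critical value on it.

As in Lemma \ref{lem:charts}, there is an affine open $W'\subset W$ that contains $W(\R)$. By Weierstrass approximation in the $C^1$-norm, there is an $h\in\cO(W')$ with $|h-\rho|<1$ on $\{\rho\leq3\}$ whose derivative along the orbits is nonzero on $\{1\leq\rho\leq3\}$. Define
\[
 Z_0=\{y^2+h=2\}\subset W'\times\A^1\qquad\text{and}\qquad K=Z_0(\R)\cap\{\rho\leq3\}.
\]
On $K$, we have $h\leq2$ and so $\rho<3$. Thus $K$ is compact and open. At a point of $K$, we have $y\neq0$ or $1<\rho<3$. In both cases, $y^2+h$ has a nonzero derivative along the fibre of $W'\times\A^1\to\cY_\Q$. So $Z_0\to\cY_\Q$ is smooth along $K$. A real point of $\cY$ lifts to $W(\R)$ by Hilbert's Theorem 90, hence to a point with $\rho=0$, and hence to $K$.

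We shrink $Z_0$ to an affine neighbourhood of $K$ that is smooth over $\cY_\Q$, and spread it out to an affine scheme that is smooth over $\cY$. To obtain a surjection, we add the base changes of an affine \'etale atlas of $\cY$ to $\Z[\zeta_4,1/2]$ and to $\Z[\zeta_3,1/3]$. These have no real points.
\end{proof}

\begin{thm}\label{thm:stacks}
Let $D_1,\dots,D_r$ be divisors on $\cY$. Assume that every nonempty $D_\sigma$, including $D_\emptyset=\cY$, is smooth over $\Z$ of codimension $|\sigma|$ and has a real point. Then these data determine a flat and finitely presented algebraic stack $\cY_+$ over $\N$ with
\[
 \cY_+\otimes_\N\Z=\cY\qquad\text{and}\qquad\cY_+\otimes_\N\B=\Spec E_\Delta .
\]
It has an open substack that is a flat and finitely presented model of $\cY\setminus\bigcup D_i$ and whose set of $\T$-points is $\overline\Sigma_\Delta\cap\R^r$.
\end{thm}

\begin{proof}
Take $(Z,K)$ as in Lemma \ref{lem:atlas}. We equip $Z$ with the pullbacks of the \emph{doubled} divisors $2D_i$. They are in regular position, and they have squares as local equations. The complement of the divisors is dense in the manifold $Z(\R)$, and every nonempty $D_\sigma$ has a point that lifts to $K$. So $K$ is a chamber with complex $\Delta$.

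The scheme $Z_1=Z\times_\cY Z$ is finite over $Z\times Z$. Hence it is affine, and the preimage $K_1$ of $K\times K$ in $Z_1(\R)$ is compact and open. Both projections are covers of $(Z,K)$, and they induce the same divisors on $Z_1$. All structure maps of the groupoid $Z_1\rightrightarrows Z$ respect chambers and divisors, so they are positive. By Proposition \ref{prop:covers}, we obtain a groupoid $Z_{1,+}\rightrightarrows Z_+$ of the required kind. Let $\cY_+$ be its quotient.

Quotient stacks commute with base change, so $\cY_+\otimes\Z=\cY$. Over $\B$, source and target both become the identity of $\Spec E_\Delta$. Thus $\cY_+\otimes\B=\Spec E_\Delta$. Inverting $t_1\cdots t_r$ on all charts defines an invariant open subscheme of $Z_+$, which yields the open substack.

If $(Z',K')$ is another choice, then $Z\times_\cY Z'$ with the preimage of $K\times K'$ is a cover of both. By Proposition \ref{prop:covers}, its groupoid over $\N$ is the pullback of either groupoid along an fppf cover. So $\cY_+$ does not depend on the atlas.
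\end{proof}

\section{Moduli of curves}
\label{sec:curves}

We recall the following facts from \cite{DM} and \cite{Knudsen}. The stack $\overline\cM_{g,n}$ is smooth and proper over $\Z$. The tricanonical embedding presents it as the quotient of a quasi-projective scheme by some $\GL_N$. \'Etale locally at a curve with dual graph $G$, the smoothing parameters $q_e$ of the nodes define a smooth morphism to $\A^{E(G)}_\Z$, and the boundary is $\prod q_e=0$.

The space $M_{g,n}^\trop$ is glued from the orthants $\R_{\geq0}^{E(G)}$ along edge contractions and isomorphisms. The dual tropical curve of a stable curve over a valuation ring has the edge lengths $\val q_e$. The first barycentric subdivision of $M_{g,n}^\trop$ is a cone complex with embedded cones; see \cite{ACP} for all of this. Consequently, the second barycentric subdivision is the cone over an abstract simplicial complex $\Delta$, namely the order complex of the nonzero cones of the first one.

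\begin{proof}[Proof of Theorem B(1)]
Blow up the strict transforms of the closed boundary strata of $\overline\cM_{g,n}$ in the order of increasing dimension, and repeat this process with the new boundary. We obtain a projective morphism $\cY\to\overline\cM_{g,n}$ that is an isomorphism over $\cM_{g,n}$. \'Etale locally, it is the pullback of the toric morphism $X(\Sigma_G)\to\A^{E(G)}$, where $\Sigma_G$ is the second barycentric subdivision of the orthant. The fan $\Sigma_G$ is smooth, so $\cY$ satisfies the standing assumptions of section \ref{sec:stacks}.

For a vertex $v$ of $\Delta$, we define $D_v$ locally as the union of the toric divisors whose rays map to $v$. This is compatible with contractions and isomorphisms of graphs, so it defines a divisor on $\cY$. Every cone of $\Sigma_G$ embeds into $M_{g,n}^\trop$. Hence the local components of $D_v$ are disjoint, $D_\sigma$ is smooth of codimension $|\sigma|$, and $D_\sigma$ is nonempty precisely if $\sigma\in\Delta$.

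Every stable graph is a contraction of a trivalent graph with vertices of genus $0$. So every $\sigma\in\Delta$ comes from a face of a maximal cone of $\Sigma_G$ for such a graph $G$. Gluing copies of $\PP^1_\R$ at $0$, $1$ and $\infty$ gives a real curve with dual graph $G$ and real parameters $q_e$. The fibre of $\cY$ over this curve is the fibre of $X(\Sigma_G)_\R$ over the origin. The torus fixed point of the maximal cone is thus a real point of $D_\sigma$.

So Theorem \ref{thm:stacks} applies, and we let $\cM_{g,n,+}$ be the open substack that it provides. We identify its set of $\T$-points with $M_{g,n}^\trop$ by $w\mapsto\frac12\sum w_vv$, where $v$ also denotes the primitive generator of its ray.

Consider a stable curve over $\K^\circ$ with smooth generic fibre. It lifts to $\cY(\K^\circ)$ by the valuative criterion. Since $\K^\circ$ is henselian, it lifts further to a point of $Z(\K^\circ)$ that specializes into $K$. By Theorem A(3), this is a $\K_+$-point. Its tropicalization is $w_v=2\val z_v$, where $z_v$ is a local equation of $D_v$. After extending the residue field to $\C$, the point lies in a toric chart. There $q_e$ equals $\prod_vz_v^{v_e}$ up to a unit, where $v=(v_e)$ runs through the generators of the cone. Hence $(\val q_e)_e=\frac12\sum w_vv$, as claimed.
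\end{proof}

In genus $0$, we need neither a blow-up nor doubled divisors.

\begin{proof}[Proof of Theorem B(2)]
Label the sides of an $n$-gon cyclically by the marked points. Every diagonal $\delta$ divides them into two sets and so defines a boundary divisor $D_\delta$ of $\overline M_{0,n}$. These divisors have simple normal crossings over $\Z$. An intersection $D_\sigma$ is nonempty precisely if no two diagonals in $\sigma$ cross.

Let $K\subset\overline M_{0,n}(\R)$ be the closure of the set of cyclically ordered configurations. It is an associahedron, and it is locally an orthant for the $D_\delta$. Its faces are the sets $K\cap D_\sigma$ for non-crossing $\sigma$, and it meets no other boundary divisor; see \cite{Devadoss} and \cite[section 2]{Brown}. So $K$ is a chamber, and Theorem A applies. The faces of $\Delta$ are the dissections of the $n$-gon, which are dual to planar stable trees. The points of $\overline\Sigma_\Delta$ are such trees with inner edge lengths in $(0,\infty]$.

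The dihedral symmetries, the forgetful maps and the planar gluing maps $\overline M_{0,a+1}\times\overline M_{0,b+1}\to\overline M_{0,a+b}$ respect the chambers. Such a map either factors through $D_\delta$ or pulls it back to a sum of boundary divisors. Each summand either belongs to a diagonal or misses the chamber. So these maps are positive. By Theorem A(4), they descend to $\N$, together with all identities between them.
\end{proof}

Proposition \ref{prop:unique} applies to every chart of this model, since each facet of $K$ is Zariski dense in its integral divisor. The finite part of the tropical fibre is the space of planar trees of Speyer and Williams \cite{SW}.

\section{Generic flatness and flattening}
\label{sec:generic}

In this section, we prove Theorem C. Let $B$ be a positive domain with nonzero generators $x_1,\dots,x_n$ over $\Lambda_+$. Then $B$ embeds into $B_\Z=B\otimes_\N\Z$, and its nonzero elements are nonzerodivisors there. We compute in the ring $Q$ obtained by inverting them. It contains the semifield $F$ of fractions of $B$, and $-1\notin F$.

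The \emph{blow-up} of $\Spec B$ in an ideal $\fa$ is glued from the spectra of the subsemirings $B[\fa/g]\subset F$ with $0\neq g\in\fa$. As for rings, it suffices to let $g$ run through a set of generators.

Let $X=\Spec B_\Z[x_1^{-1},\dots,x_n^{-1}]$, a closed subscheme of the torus $G=\mathbb G_m^n$ over $\Lambda$. The following lemma is essentially due to Tevelev \cite{Tevelev}. We include the argument since $X$ need not be integral.

\begin{lemma}\label{lem:tevelev}
There is a smooth projective toric compactification $Z$ of $G$ that dominates $\PP^n$ and has the following property. After inverting some $m\geq2$, the toric divisors $Z_1,\dots,Z_r$ restrict to divisors in regular position on the schematic closure $Y$ of $X$ in $Z$.
\end{lemma}

\begin{proof}
We first work over the fraction field of $\Lambda$. Let $\overline X$ be the closure of $X$ in $\PP^n$. The rule $z\mapsto z^{-1}\overline X$ defines an equivariant map from $G$ to the Hilbert scheme of $\PP^n$. Let $Z$ be a projective toric resolution of the closure of its graph in $\PP^n\times\mathrm{Hilb}$.

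Pull back the universal family to $Z$ and intersect it with $Z\times G$. The result is flat over $Z$, so it is the schematic closure of $\{(z,g)\in G\times G\mid gz\in X\}$. This closure is also the preimage of $Y$ under the action $Z\times G\to Z$, which is isomorphic to $Y\times G$. Therefore the map $Y\times G\to Z$, $(y,g)\mapsto g^{-1}y$, is flat. It pulls back a toric coordinate to a unit multiple of its restriction to $Y$. This gives regular position over the fraction field.

The fan defines $Z$ over $\Lambda$. By the usual generic flatness, all intersections of $Y$ with toric divisors become flat over $\Lambda$ after inverting some $m$. On flat schemes, the condition on nonzerodivisors can be checked on the generic fibre.
\end{proof}

\begin{proof}[Proof of Theorem C]
We work over $\Lambda[1/m]$, with $Y\subset Z$ as in the lemma. Choose a lattice polytope whose normal fan is the fan of $Z$, and translate it so that its set $\Pi$ of lattice points lies in $\N^n$. Put
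\[
 h=\sum_{\alpha\in\Pi}x^\alpha\qquad\text{and}\qquad C=\Lambda_+[1/m]\big[\,x^\alpha/h\ \big|\ \alpha\in\Pi\,\big]\subset F .
\]
For $X=G$, semirings of this form are studied in \cite{H1}. Since $Z$ is smooth, the $x^\alpha$ embed it into projective space. So $Z_h$ is affine, and $\cO(Y_h)$ is the subring $C-C$ of $Q$.

Let $Z_{\geq0}\subset Z_h(\R)$ be the closure of $\R^n_{>0}$. In the toric chart $\A^n$ of each vertex, it is the nonnegative orthant. The $\R_+$-points of $C$ form the compact set $K=Y(\R)\cap Z_{\geq0}$. The generators $x^\alpha/h$ add up to $1$, so Lemma \ref{lem:krivine} applies to $C$. Since $-1\notin C$, the set $K$ is not empty.

Let $t_i$ be the sum of the $x^\alpha/h$ for which $\alpha$ does not lie on the facet of $Z_i$. Consider the chart of a vertex. Let $z_i$ be the coordinate that defines $Z_i$ if $Z_i$ meets this chart, and let $z_i=1$ otherwise. Then $t_i/z_i$ is a quotient of two polynomials with nonnegative coefficients and constant term $1$. Hence $t_i$ is an equation of $Z_i$, for all $i$, on an open subscheme $Z'\subset Z_h$ that contains $Z_{\geq0}$. Moreover, $Z_{\geq0}$ is open in $\{t\geq0\}$. We will use the following consequence.
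\begin{itemize}
\item[($\dagger$)] A regular function on $Z'$ with divisor $\sum a_iZ_i$ that is positive on $\R^n_{>0}$ equals $ut^a$ for a unit $u$ that is positive on $Z_{\geq0}$.
\end{itemize}

Remove from $Y\cap Z'$ all intersections $\bigcap_{i\in\tau}Z_i$ that miss $K$. The complement of the resulting open set in $Y_h$ is defined by finitely many functions. Let $s$ be the sum of their squares. Then $s>0$ on $K$, and $(R,K,t)$ is a corner datum for $R=\cO(Y_h)[s^{-1}]$. Let $A$ be its semiring.

By Lemma \ref{lem:krivine}, we have $s\in C$ and $s\approx1$, and every element of $S$ lies in $C$ after multiplication by a power of $s$. So $A\subset C[s^{-1}]$. Conversely, $s^{-1}\in S$, and $x^\alpha/h\in A$ by ($\dagger$). Thus
\[
 C[s^{-1}] \ = \ A,
\]
which is flat and finitely presented by Theorems \ref{thm:fp} and \ref{thm:flat}. Both properties are preserved if we invert finitely many elements.

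Write $s=b/(mh)^e$ with $0\neq b\in B$. The differences of the elements of $\Pi$ generate $\Z^n$. So inverting all $x^\alpha/h$ in $A$ gives $B[f^{-1}]$ for $f=mbh\,x_1\cdots x_n$. This proves (1).

For (2), let $\fa$ be the ideal generated by the $x^\alpha$ with $\alpha\in\Pi$. We consider the open subscheme of the blow-up that is the spectrum of
\[
 B[\fa/h][m^{-1},s^{-1}] \ = \ A[x_1,\dots,x_n].
\]
Let $\sum c_iZ_i$ be the pullback of the hyperplane at infinity under $Z\to\PP^n$. Put $y_0=t^c$ and $y_j=x_jy_0$. These functions are regular on $Z'$ and have no common zero. They lie in $A$ by ($\dagger$). Lemma \ref{lem:patch}(3) gives $1=\sum_{j\geq0}s_jy_j$ with $s_j\in S$, and so $y_0^{-1}=s_0+\sum_{j\geq1}s_jx_j$. Therefore $A[x_1,\dots,x_n]=A[y_0^{-1}]$ is flat and finitely presented.

A point of the blow-up with values in a zerosumfree semifield lies in the spectrum of some $B[\fa/x^\alpha]$. In such a semifield, every element of the form $1+c$ is invertible. This applies to $h/x^\alpha$, so the point lies in the spectrum of $B[\fa/h]$. It applies also to $m$, and to a multiple of $s$ since $s\approx1$ in $C$. So the point lies in our open subscheme.
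\end{proof}

\begin{ex}\label{ex:square}
The following is a variation of the square cone of \cite{BJ}. Let $B$ be the $\R_+$-subalgebra of $\R[a,b,c,d]/(a+b-c-d)$ generated by $a$, $b$, $c$ and $d$. It is a positive domain, and the origin is an $\R_+$-point. Suppose that $B[f^{-1}]$ is flat for some $f$ with $f(0)>0$. Then $a+b=c+d$ has a refinement. Its entries vanish at the origin, and their linear parts lie in the cone with the four extremal rays $a$, $b$, $c$ and $d$. Each linear part lies on two of these rays and is therefore zero, a contradiction. So no neighbourhood of the origin is flat.
\end{ex}

\section{Concluding remarks}
\label{sec:conclusion}

\subsection{}
Every chart inverts some integer $m\geq2$. So for $\Lambda=\Z$, our models lie over the complement of the closed point $\N\setminus\{1\}$ of $\Spec\N$, and they have no $\N$-points. This closed point is the only prime ideal of $\N$ that is not a $k$-ideal. It is not seen by base extension to $\Z$, $\R_+$, $\B$ or $\T$.

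\subsection{}
Theorem \ref{thm:stacks} with $r=0$ gives a flat and finitely presented model of $\overline\cM_{g,n}$ itself, but this model has a single tropical point. The compactification of $\cM_{g,n,+}$ in section \ref{sec:curves} is a model of a blow-up of $\overline\cM_{g,n}$. We do not know in general whether $\overline\cM_{g,n}$ has a flat and finitely presented model whose $\T$-points are the extended tropical curves. We also do not claim that $\cM_{g,n,+}$ classifies families of curves over arbitrary semirings.

\subsection{}
Theorem C(2) makes no assertion about the blow-up outside the given open subscheme. It would be interesting to know whether a single blow-up can be flat and finitely presented everywhere.

\end{document}
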